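\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bM{\mathbb{M}}
\def\bE{\mathbb{E}}
\def\Tr{\mathrm{Tr}\,}
\def\re{\mathrm{Re}\,}

\begin{document}

\title{Layered tuples and optimal approximation of induced Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\Phi$ be a linear map on the complex $n\times n$ matrices and let $1\le r\le 2\le p\le\infty$. Suppose that $p\le 4$ or $r\ge 4/3$. Then the norm of $\Phi$ from the Schatten $p$-class to the Schatten $r$-class can be approximated in polynomial time within any factor larger than $2^{1/r-1/p}$, while any smaller factor is NP-hard. In particular, this gives the approximation threshold of the little noncommutative Grothendieck problem for every Schatten exponent $p\ge 2$. The corollaries concern quadratic forms and exact type and cotype constants.
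\end{abstract}

{\small\noindent Mathematics Subject Classification 2020: 15A60, 47B10, 68Q17, 68W25.}

\section{Introduction and a moment lemma}

Maximizing a bilinear form over pairs of matrices is a common task in robust principal component analysis, in Procrustes problems and in the study of quantum games \cite{NRV}. Exact solutions are out of reach unless P $=$ NP, so one asks for the best factor that an efficient algorithm can guarantee. We answer this question for a large family of Schatten norms.

Let $\bM_n$ be the space of complex $n\times n$ matrices, with the norms $\|A\|_p=(\Tr|A|^p)^{1/p}$, and let $p'$ denote the exponent conjugate to $p$. For a linear map $\Phi:\bM_n\to\bM_n$, put
$$
\|\Phi\|_{p\to r}=\max\{\|\Phi(A)\|_r:\ \|A\|_p\le 1\}.
$$
In algorithmic statements the exponents are fixed, rational or infinite, and $\Phi$ is given by its $n^4$ coefficients in $\mathbb{Q}+i\mathbb{Q}$. To approximate a quantity $v\ge 0$ within a factor $c$ is to return a number in $[v,cv]$. We say that the quantity has \emph{threshold} $\kappa$ if this can be done in deterministic polynomial time for every $c>\kappa$, and is NP-hard for every $1\le c<\kappa$.

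At the extreme exponents the answer is known. Naor, Regev and Vidick \cite{NRV} obtained algorithms from the noncommutative Grothendieck inequality of Pisier \cite{Pis} and Haagerup \cite{Haa}. Bri\"et, Regev and Saket \cite{BRS} proved the matching hardness by means of Clifford algebras.

\begin{theorem}[\cite{NRV,BRS}]\label{known}
The threshold of $\|\Phi\|_{\infty\to 1}$ is $2$. The threshold of $\|\Phi\|_{\infty\to 2}$, and of $\|\Phi\|_{2\to 1}$, is $\sqrt2$.
\end{theorem}

The case where one exponent equals $2$ is called the little Grothendieck problem. For intermediate exponents $r\le 2\le p$, Lust-Piquard \cite{LP2} proved a Grothendieck theorem for Schatten classes, and Bhattiprolu, Lee and Naor \cite{BLN} gave constant factor algorithms in the wider setting of unitarily invariant norms. To our knowledge, no threshold was known when one of the exponents lies outside $\{1,2,\infty\}$. We show that it equals $2^{1/r-1/p}$ whenever $p\le4$ or $r\ge4/3$. This covers the little problem completely. For the remaining pairs of exponents and general maps, we prove only the lower bound.

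The number $2$ in these formulas comes from a fourth moment computation which is already basic in \cite{Haa}. For tuples $x=(x_1,\ldots,x_d)$ and $z=(z_1,\ldots,z_d)$ in $\bM_n$, write
$$
R(x)=\sum_i x_ix_i^*,\qquad C(x)=\sum_i x_i^*x_i,\qquad
\langle z,x\rangle=\sum_i\Tr z_i^*x_i,\qquad \widehat x=\sum_i\xi_ix_i.
$$
Here the random variables $\xi_i$ are uniform on $\{\pm1,\pm i\}$, or on the unit circle, and any four of them are independent. For a random matrix $X$ we set $\|X\|_{L_p}=(\bE\|X\|_p^p)^{1/p}$, with the essential supremum if $p=\infty$.

\begin{lemma}\label{moment}
For every tuple $x$, we have $\bE\,\widehat x\,\widehat x^*=R(x)$, $\bE\,\widehat x^*\widehat x=C(x)$ and
$$
\bE\|\widehat x\|_4^4\le \Tr R(x)^2+\Tr C(x)^2 .
$$
\end{lemma}

\begin{proof}
The $\xi_i$ are orthonormal. The mean of $\xi_i\bar\xi_j\xi_k\bar\xi_l$ is $1$ if $(i,k)=(j,l)$ or $(i,k)=(l,j)$, and is $0$ otherwise. So the fourth moment is $\Tr R(x)^2+\Tr C(x)^2-\sum_i\|x_i\|_4^4$.
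\end{proof}

The usual semidefinite relaxation replaces a matrix by a tuple $z$ and bounds $R(z)$ and $C(z)$. For $2<p<4$ this loses too much. We use a finer relaxation which keeps the parts of a matrix belonging to different singular values separate.

Section 2 contains the main statements and their consequences, and Section 3 the proofs. Section 4 compares them with earlier results and describes what remains open.

\section{Layered tuples and induced norms}

\begin{theorem}\label{main}
Let $1\le r\le 2\le p\le\infty$ and $\kappa=2^{1/r-1/p}$.
\begin{itemize}
\item[\rm(a)] If $p\le4$ or $r\ge4/3$, then for every $c>\kappa$ the norm $\|\Phi\|_{p\to r}$ can be approximated within the factor $c$ in deterministic polynomial time.
\item[\rm(b)] For all such $p,r$ and every $1\le c<\kappa$, approximating $\|\Phi\|_{p\to r}$ within the factor $c$ is NP-hard, without the restriction in {\rm(a)}. This holds even if $\Phi$ is an orthogonal projection for the Hilbert--Schmidt inner product.
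\end{itemize}
In particular, $\|\Phi\|_{p\to2}$ has threshold $2^{1/2-1/p}$ for every $p\ge2$, and $\|\Phi\|_{2\to r}$ has threshold $2^{1/r-1/2}$ for every $1\le r\le2$.
\end{theorem}

The algorithm optimizes over the following objects. For $2\le p<\infty$, call a tuple $z$ \emph{$p$-layered} if it is a finite sum $z=\sum_j s_ju_j$, where the \emph{scales} $s_j$ are positive numbers and the tuples $u_j=(u_{j,1},\ldots,u_{j,d})$ satisfy
\begin{gather}
\sum_i u_{j,i}u_{k,i}^*=\sum_i u_{j,i}^*u_{k,i}=0\qquad(j\ne k),\label{L1}\\
\sum_j R(u_j)\le I,\qquad \sum_j C(u_j)\le I,\label{L2}\\
\sum_j s_j^p\,\langle u_j,u_j\rangle\le 1.\label{L3}
\end{gather}
For $p=\infty$, replace \eqref{L3} by the condition that all $s_j\le1$. The model is a single matrix with $\|A\|_p\le1$: the $s_j$ are its distinct nonzero singular values and the $u_j$ are the corresponding partial isometries.

\begin{theorem}\label{ineq}
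Let $z$ be a $p$-layered tuple.
\begin{itemize}
\item[\rm(a)] If $2\le p\le4$, then $\|\widehat z\|_{L_p}\le 2^{1/2-1/p}$.
\item[\rm(b)] If $2\le p\le\infty$, then $|\langle z,x\rangle|\le 2^{1/2-1/p}\,\|\widehat x\|_{L_{p'}}$ for every tuple $x$ of the same length.
\end{itemize}
\end{theorem}

\subsection{Around the $L_p$ Grothendieck problem}

Kindler, Naor and Schechtman \cite{KNS} and Guruswami, Raghavendra, Saket and Wu \cite{GRSW} found the threshold for maximizing a quadratic form over the unit ball of real $\ell_p$, $2<p<\infty$. It is the square of the $L_p$ norm of a standard Gaussian variable. Here is a matrix counterpart. If $\Phi$ is self-adjoint for the Hilbert--Schmidt inner product, let
$$
\omega_p(\Phi)=\max\{\Tr A^*\Phi(A):\ \|A\|_p\le1\}.
$$
We write $\Phi z$ for the tuple $(\Phi(z_i))_i$.

\begin{cor}\label{quad}
If $2\le p\le4$, then $\omega_p$ has threshold $2^{1-2/p}$. If the form $\Tr A^*\Phi(A)$ is required to be positive semidefinite, the same is true for all $2\le p\le\infty$.
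\end{cor}

\begin{proof}
For an orthogonal projection we have $\omega_p(\Phi)=\|\Phi\|_{p\to2}^2$, so the hardness follows from Theorem \ref{main}(b).

Let $\omega=\omega_p(\Phi)\ge0$ and let $z$ be $p$-layered. If $p\le4$, Theorem \ref{ineq}(a) gives
$$
\langle z,\Phi z\rangle=\bE\,\Tr\widehat z^{\,*}\Phi(\widehat z)\le\omega\,\bE\|\widehat z\|_p^2\le2^{1-2/p}\omega .
$$
If the form is positive semidefinite, then $\|\Phi(A)\|_{p'}^2\le\omega\,\Tr A^*\Phi(A)$ by the Cauchy--Schwarz inequality. Since $p'\le2$, Theorem \ref{ineq}(b) gives
$$
\langle z,\Phi z\rangle\le2^{1/2-1/p}\|\Phi(\widehat z)\|_{L_{p'}}\le2^{1/2-1/p}\,\omega^{1/2}\langle z,\Phi z\rangle^{1/2},
$$
and again $\langle z,\Phi z\rangle\le2^{1-2/p}\omega$.

Now maximize $\langle z,\Phi z\rangle$ with the semidefinite program of Section \ref{sdp}. Its value lies between $c_p^2\omega$ and $2^{1-2/p}\omega$, where $c_p$ is as close to $1$ as we wish. One can test in polynomial time whether $\Phi$ has a positive eigenvalue. If it has none, $\omega=0$. Otherwise $\omega$ is at least that eigenvalue, which is at least $2^{-L}$ for some $L$ polynomial in the input size. So the additive accuracy available in Section \ref{sdp} suffices.
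\end{proof}

\subsection{Around Tomczak-Jaegermann's inequalities}

The Schatten classes have type $2$ for $2\le p<\infty$ and cotype $2$ for $1\le r\le2$ \cite{TJ}. For complex random signs, Theorem \ref{ineq} gives exact constants. The case $r=1$ below follows from the work of Haagerup and Musat \cite{HM}.

\begin{cor}\label{type}
Let $2\le p\le4$ and $1\le r\le2$. Every tuple $x$ satisfies
$$
\|\widehat x\|_{L_p}\le2^{1/2-1/p}\Big(\sum_i\|x_i\|_p^2\Big)^{1/2},\qquad
\Big(\sum_i\|x_i\|_r^2\Big)^{1/2}\le2^{1/r-1/2}\,\|\widehat x\|_{L_r}.
$$
Both constants are the best ones independent of $n$ and $d$.
\end{cor}

\begin{proof}
Let $2\le q\le\infty$, $t_i=\|z_i\|_q$ and $\sum_it_i^2\le1$. We claim that $z$ is $q$-layered. Let the $s_j$ list the nonzero singular values of all the matrices $z_i/t_i$ with $t_i\neq0$. The singular value decompositions read $z_i=t_i\sum_js_jV_{j,i}$, where for each $i$ the $V_{j,i}$ are partial isometries, possibly zero, with orthogonal initial spaces and orthogonal final spaces. Then $u_{j,i}=t_iV_{j,i}$ satisfies the definition.

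The first inequality now follows from Theorem \ref{ineq}(a). The second follows from Theorem \ref{ineq}(b) with exponent $r'$, by taking the supremum over these $z$.

For optimality, take for $x_i$ the Clifford generators $Q_i$ of Section \ref{hard}. Since $d^{-1}\sum_i\xi_i^2\to0$ in probability, Lemma \ref{cliff} shows that
$$
\frac{\|\widehat x\|_{L_t}}{(\sum_i\|x_i\|_t^2)^{1/2}}\longrightarrow2^{1/2-1/t}\qquad(d\to\infty)
$$
for every $1\le t<\infty$.
\end{proof}

\section{Proof of Theorems 2.1 and 2.2}

\subsection{The two inequalities}

Let $P_j\ge0$ with $\sum_jP_j\le I$, let $t_j\ge0$ and let $\gamma\ge1$. The scalar Jensen inequality, applied at each vector of an eigenbasis of $\sum_jt_jP_j$, gives
\begin{equation}\label{jensen}
\Tr\Big(\sum_jt_jP_j\Big)^{\gamma}\le\sum_jt_j^{\gamma}\,\Tr P_j .
\end{equation}
Let $z=\sum_js_ju_j$ be $p$-layered, and consider $y=\sum_ja_ju_j$ with complex coefficients $a_j$. By \eqref{L1},
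$$
R(y)=\sum_j|a_j|^2R(u_j),\qquad C(y)=\sum_j|a_j|^2C(u_j).
$$
Hence, for $p<\infty$ and $2\le t<\infty$, the relations \eqref{L2}, \eqref{L3} and \eqref{jensen} show that
\begin{equation}\label{rescale}
|a_j|=s_j^{p/t}\ \text{ for all }j\quad\Longrightarrow\quad\Tr R(y)^{t/2}\le1,\quad\Tr C(y)^{t/2}\le1 .
\end{equation}
In particular,
\begin{equation}\label{rc}
\|R(z)^{1/2}\|_p\le1,\qquad\|C(z)^{1/2}\|_p\le1 .
\end{equation}
For $p=\infty$, \eqref{rc} follows directly from \eqref{L2}.

\begin{proof}[Proof of Theorem \ref{ineq}(a)]
Consider the entire function
$$
F(\zeta)=\sum_js_j^{\,p(1/2-\zeta/4)}\,\widehat{u_j},
$$
which is bounded on the strip $0\le\re\zeta\le1$. On the line $\re\zeta=0$, \eqref{rescale} with $t=2$ gives $\|F(\zeta)\|_{L_2}\le1$. On the line $\re\zeta=1$, \eqref{rescale} with $t=4$ and Lemma \ref{moment} give $\|F(\zeta)\|_{L_4}\le2^{1/4}$.

Put $\theta=2-4/p\in[0,1]$. Then $(1-\theta)/2+\theta/4=1/p$ and $F(\theta)=\widehat z$. The spaces $L_t$ associated with the trace $\bE\,\mathrm{Tr}$ satisfy $[L_2,L_4]_\theta=L_p$ isometrically \cite[Section 2]{PX}. Therefore
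$$
\|\widehat z\|_{L_p}\le2^{\theta/4}=2^{1/2-1/p}.\qedhere
$$
\end{proof}

For $p>4$, part (b) is a Khintchine inequality, known with another constant from \cite{LP1}, and with this constant from \cite{HM} when $p=\infty$. We prove it by writing $x_i=ay_i+y_ib$, a type of factorization used in \cite{LP2,PR}, with weights $a,b$ that are determined by $y$ itself. This choice lets us apply Littlewood's classical argument with H\"older's inequality and a fourth moment.

\begin{proof}[Proof of Theorem \ref{ineq}(b)]
If $p\le4$, use $\langle z,x\rangle=\bE\,\Tr\widehat z^{\,*}\widehat x$, H\"older's inequality and part (a). Assume now that $4<p\le\infty$ and $x\ne0$, and set
$$
\alpha=\frac4p,\qquad\beta=\frac{3-\alpha}2 .
$$
Thus $1<\beta\le3/2$, $\ (\beta+\frac12)p'=2$ and $(1+\alpha)/2=2-\beta$.

The function
$$
y\longmapsto\frac{\Tr R(y)^{\beta+1}+\Tr C(y)^{\beta+1}}{\beta+1}-2\,\re\langle y,x\rangle
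$$
is continuously differentiable on $\bM_n^d$ and tends to $+\infty$ at infinity. Choose a minimum point $y$, and write $R=R(y)$, $C=C(y)$ and $T=\Tr R^2+\Tr C^2$. The vanishing of the gradient says that
\begin{equation}\label{factor}
x_i=R^\beta y_i+y_iC^\beta\qquad(1\le i\le d).
\end{equation}
In particular $T>0$. We estimate both sides of the desired inequality in terms of $T$.

The rectangular matrix $[R^\beta y_1\ \cdots\ R^\beta y_d]$ has Schatten $p'$-norm
$$
\|R^{\beta+1/2}\|_{p'}=(\Tr R^2)^{1/p'},
$$
while $[z_1\ \cdots\ z_d]$ has Schatten $p$-norm at most $1$ by \eqref{rc}. The analogous statements hold for the columns with entries $y_iC^\beta$ and $z_i$. By \eqref{factor}, H\"older's inequality and concavity,
\begin{equation}\label{upper}
|\langle z,x\rangle|\le(\Tr R^2)^{1/p'}+(\Tr C^2)^{1/p'}\le2^{1/p}\,T^{1/p'} .
\end{equation}

Next, let $Y=\widehat y$, with polar decomposition $Y=V|Y|$, and put $H=V|Y|^\alpha$. If $p=\infty$ this means $H=V$. Lemma \ref{moment} gives $\|H\|_{L_p}\le T^{1/p}$. Since $\widehat x=R^\beta Y+YC^\beta$,
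$$
J:=\bE\,\Tr H^*\widehat x=\bE\,\Tr R^\beta(YY^*)^{2-\beta}+\bE\,\Tr C^\beta(Y^*Y)^{2-\beta}.
$$
The product of two spectral projections has nonnegative trace. So there is a positive measure $\mu$ on $[0,\infty)^2$ such that
$$
\int f(\sigma)g(t)\,d\mu(\sigma,t)=\bE\,\Tr f(R)g(YY^*)+\bE\,\Tr f(C)g(Y^*Y)
$$
for all continuous $f,g$. By Lemma \ref{moment} and the formula for $J$,
$$
\int\sigma t\,d\mu=T,\qquad\int t^2\,d\mu\le2T,\qquad\int\sigma^\beta t^{2-\beta}\,d\mu=J.
$$
As $\sigma t=(\sigma^\beta t^{2-\beta})^{1/\beta}(t^2)^{1-1/\beta}$, H\"older's inequality gives $T\le J^{1/\beta}(2T)^{1-1/\beta}$, that is, $J\ge2^{1-\beta}T$. On the other hand $J\le T^{1/p}\|\widehat x\|_{L_{p'}}$. Consequently
$$
T^{1/p'}\le2^{\beta-1}\|\widehat x\|_{L_{p'}}=2^{1/2-2/p}\|\widehat x\|_{L_{p'}} .
$$
Inserting this in \eqref{upper} completes the proof.
\end{proof}

\subsection{The semidefinite program}\label{sdp}

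\begin{proof}[Proof of Theorem \ref{main}(a)]
The Hilbert--Schmidt adjoint satisfies $\|\Phi^*\|_{r'\to p'}=\|\Phi\|_{p\to r}$, and $1/p'-1/r'=1/r-1/p$. We may therefore assume that $p\le4$. We also assume $\Phi\ne0$, and put $q=r'$.

Fix a rational $\rho\in(0,1)$ such that $\rho^p$ is rational, and also $\rho^q$ if $q<\infty$. Such numbers exist arbitrarily close to $1$. Let $m$ be the least positive integer with $n\rho^{2m}\le1-\rho$, so that $m=O(1+\log n)$. We use only the scales $s_j=\rho^j$, $0\le j\le m$. Define
$$
\nu=\sup\ \re\langle w,\Phi z\rangle,
$$
where $z=\sum_js_ju_j$ is $p$-layered, $w=\sum_js_jv_j$ is $q$-layered, and their common length $d$ is arbitrary. Since $r\le p$, the two parts of Theorem \ref{ineq} give
\begin{equation}\label{round}
|\langle w,\Phi z\rangle|\le2^{1/r-1/2}\|\Phi(\widehat z)\|_{L_r}\le2^{1/r-1/2}\|\Phi\|_{p\to r}\|\widehat z\|_{L_p}\le\kappa\,\|\Phi\|_{p\to r}.
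\end{equation}

For a lower bound on $\nu$, take $\|A\|_p\le1$ and split its singular value decomposition as $A=\sum_{j=0}^mA_j$. For $j<m$ the matrix $A_j$ collects the singular values in $(s_{j+1},s_j]$, and $A_m$ collects those in $[0,s_m]$. The matrices $A_j/s_j$, regarded as tuples of length one, satisfy \eqref{L1} and \eqref{L2}. Moreover,
$$
\sum_js_j^p\,\|A_j/s_j\|_2^2\le\rho^{2-p}\|A\|_p^p+ns_m^p\le\rho^{2-p}+1-\rho=:c_p^{-2}.
$$
Here $c_p\le1$, so $c_pA$ is $p$-layered with the prescribed scales. The same applies to $q$, with $c_\infty=1$. By duality and \eqref{round},
\begin{equation}\label{sandwich}
c_pc_q\,\|\Phi\|_{p\to r}\le\nu\le\kappa\,\|\Phi\|_{p\to r},
\end{equation}
and $c_pc_q\to1$ as $\rho\to1$.

It remains to compute $\nu$. For each $i$, list the entries of all the matrices $u_{j,i}$ and $v_{j,i}$ in a column $g_i\in\bC^N$, where $N=2(m+1)n^2$, and put $\Gamma=\sum_ig_ig_i^*$. Every positive semidefinite $N\times N$ matrix arises in this way. The objective and the left sides of \eqref{L1}--\eqref{L3} are linear in $\Gamma$, with rational coefficients. Thus $\nu$ is the value of a semidefinite program of polynomial size.

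Its feasible set is bounded, since \eqref{L2} implies $\Tr\Gamma\le2n$. The matrix $\Gamma=I/N$ satisfies the equations \eqref{L1}, and satisfies \eqref{L2} and \eqref{L3} with right sides halved. Hence, within the rational subspace defined by \eqref{L1}, the feasible set contains a ball of inverse polynomial radius centered at $I/N$. The ellipsoid method \cite{GLS} therefore computes $\nu$ to additive accuracy $\delta$ in time polynomial in the input size and $\log(1/\delta)$.

Finally, $\|\Phi\|_{p\to r}$ is at least the modulus of each coefficient of $\Phi$. So we can compute $\nu$ to any fixed relative accuracy, and \eqref{sandwich} proves the claim.
\end{proof}

\begin{remark}
The method also finds an approximate maximizer. By \eqref{round}, if $z,w$ are nearly optimal, one of the values $A$ of $\widehat z$ has a ratio $\|\Phi(A)\|_r/\|A\|_p$ nearly as large as $\nu/\kappa$. Four-wise independent fourth roots of unity can be realized on a sample space of polynomial size, so all these values can be examined. This derandomization is the one used in \cite{NRV}.
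\end{remark}

\subsection{Clifford matrices and hardness}\label{hard}

The lower bound follows from the construction of Bri\"et, Regev and Saket, combined with H\"older's inequality. We recall their construction because we need its Hilbert--Schmidt normalization. For $X\in\bM_n$, write $|X|_t=n^{-1/t}\|X\|_t$.

Let $Q_1,\ldots,Q_k\in\bM_{2^k}$ be the Jordan--Wigner matrices
$$
Q_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(k-i)} .
$$
They are Hermitian, unitary and pairwise anticommuting. The following observation is from \cite{BRS}.

\begin{lemma}\label{cliff}
Let $b\in\bC^k$ be a unit vector, $X=\sum_ib_iQ_i$ and $\eta=|\sum_ib_i^2|$. Half of the eigenvalues of $X^*X$ equal $1+\sqrt{1-\eta^2}$ and the other half equal $1-\sqrt{1-\eta^2}$. Hence $|X|_2=1$ and $|X|_1=\sqrt{(1+\eta)/2}$.
\end{lemma}

\begin{proof}
We have $X^*X+XX^*=2I$ and $X^2=(\sum_ib_i^2)I$. So the eigenvalues of $X^*X$ have mean $1$, and $X^*X(2I-X^*X)=X^*X^2X^*=\eta^2I$. The assertions follow.
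\end{proof}

For $a\in\bC^k$ define
$$
f_k(a)=\bigoplus_{\xi\in\{\pm1,\pm i\}^k}\ \sum_{l=1}^k\xi_la_lQ_l .
$$
Then $|f_k(a)|_2=\|a\|_{\ell_2}$, and $f_k$ sends each standard basis vector to a unitary matrix. The mean of $|\sum_l\xi_l^2a_l^2|$ is at most $\|a\|_{\ell_4}^2$. Lemma \ref{cliff} and concavity therefore give, for unit vectors $a$,
$$
|f_k(a)|_1\le\sqrt{\frac{1+\|a\|_{\ell_4}^2}{2}} .
$$
These properties are the hypotheses of the reduction in \cite[Section 3]{BRS}. Its completeness and soundness statements yield the following.

\begin{theorem}[\cite{BRS}]\label{brs}
For every $\tau\in(1/\sqrt2,1)$ there is an integer $k$ such that, given a subspace $\mathcal H\subset(\bC^k)^M$ by linear equations with coefficients $0,\pm1$, it is NP-hard to distinguish between these two cases.
\begin{itemize}
\item[\rm(i)] $\mathcal H$ contains a vector $(a_1,\ldots,a_M)$ in which every $a_v$ is a standard basis vector.
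\item[\rm(ii)] Every $(a_1,\ldots,a_M)\in\mathcal H$ satisfies
$$
\frac1M\sum_v|f_k(a_v)|_1\le\tau\Big(\frac1M\sum_v\|a_v\|_{\ell_2}^2\Big)^{1/2}.
$$
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Given an instance of Theorem \ref{brs}, let $n=8^kM$ and
$$
\mathcal E=\Big\{\bigoplus_vf_k(a_v):\ (a_1,\ldots,a_M)\in\mathcal H\Big\}\subset\bM_n .
$$
Let $\Phi$ be the orthogonal projection onto $\mathcal E$. Since $k$ is fixed, its coefficients lie in $\mathbb Q+i\mathbb Q$ and can be computed in polynomial time.

In case (i), $\Phi$ fixes a unitary matrix, so $\|\Phi\|_{p\to r}\ge n^{1/r-1/p}$.

In case (ii), $|X|_1\le\tau|X|_2$ on $\mathcal E$. By H\"older's inequality,
\begin{equation}\label{spread}
|X|_t\le|X|_1^{2/t-1}|X|_2^{2-2/t}\le\tau^{2/t-1}|X|_2\qquad(X\in\mathcal E,\ 1\le t\le2).
\end{equation}
Let $A\in\bM_n$ and $X=\Phi(A)$. Using \eqref{spread} with $t=p'$,
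$$
|X|_2^2=\frac1n\Tr X^*A\le|X|_{p'}|A|_p\le\tau^{1-2/p}|X|_2\,|A|_p .
$$
Using it again with $t=r$, we obtain $|X|_r\le\tau^{2/r-2/p}|A|_p$. Hence
$$
\|\Phi\|_{p\to r}\le(\tau^2n)^{1/r-1/p}.
$$

The two cases are separated by the factor $(\tau^{-2})^{1/r-1/p}$, which exceeds $c$ when $\tau$ is close enough to $1/\sqrt2$.
\end{proof}

\section{Comments}

\subsection{Row and column constraints}

Lust-Piquard's theorem \cite{LP2} suggests the relaxation in which only \eqref{rc} is imposed. It does not reach the threshold for $2<p<4$. To see this, let $E_{ij}$, $0\le i,j\le d$, be the matrix units of $\bM_{d+1}$, take $z_i=d^{-1/2}(E_{0i}+E_{i0})$ for $1\le i\le d$, and let $\Phi$ be the orthogonal projection onto their span.

Every nonzero matrix in this span has exactly two nonzero singular values, and they are equal. So $\|\Phi\|_{p\to2}=\|\Phi\|_{2\to p'}=2^{1/2-1/p}$. On the other hand,
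$$
\sum_i\|\Phi(z_i)\|_2^2=2,\qquad\Tr R(z)^{p/2}=\Tr C(z)^{p/2}=1+d^{1-p/2}\longrightarrow1 .
$$
That relaxation thus loses a factor of at least $2^{1/p}$, which is larger than $2^{1/2-1/p}$ and does not even tend to $1$ as $p\to2$. The orthogonality relations \eqref{L1} remove this loss, because they allow complex interpolation to be carried out on a solution of the semidefinite program.

\subsection{Vectors, and the remaining exponents}

For maps from real $\ell_p$ to real $\ell_r$, with $r\le2\le p$, Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani \cite{BGGLT} proved hardness within any factor below $1/(\gamma_{p'}\gamma_r)$, where $\gamma_t$ is the $L_t$ norm of a standard Gaussian variable. Their proof also starts from the reduction of \cite{BRS}. That bound is sharp when $p=2$ or $r=2$, but for $r<2<p$ the algorithms discussed there leave a gap. For complex Schatten classes, Theorem \ref{main} gives the exact value on a two-dimensional region of exponents.

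Our algorithm needs Theorem \ref{ineq}(a) on one side, and that inequality is false for $p>4$. Indeed, for scalars $z_i=d^{-1/2}$ and independent $\xi_i$, the moment $\bE|\widehat z|^p$ tends to $\Gamma(1+p/2)>2^{p/2-1}$. So when $p>4$ and $r<4/3$, we obtain only the lower bound $2^{1/r-1/p}$ for general maps. This bound is attained at $(p,r)=(\infty,1)$ by Theorem \ref{known}. It is also attained for $r=p'$ and positive semidefinite forms by Corollary \ref{quad}, since then $\|\Phi\|_{p\to p'}=\omega_p(\Phi)$. We expect it to be the threshold for all $r\le2\le p$, but we have not proved this.

\end{document}
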